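\documentclass[a4paper,10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=22truemm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\Creg}{C_{\mathrm{reg}}}

\title[Navier--Stokes variational inequalities by contraction]{Strong solvability of Navier--Stokes type variational\\ inequalities by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kashiwabara's theorems on local strong solutions of parabolic variational inequalities with a convection term of Navier--Stokes type.
The convection term is obtained as the fixed point of a contraction in $L^1(0,T_*;H)$.
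One Lipschitz estimate yields existence in the maximal-$L^2$-regularity class, existence in the Kiselev--Ladyzhenskaya class, and uniqueness in both.
The proof needs no compact embedding, and two of the five original hypotheses turn out to be superfluous.
\end{abstract}
\maketitle

\section{Introduction}
Let $V\subset H\subset V'$ be a Gelfand triple of real separable Hilbert spaces, with inner product $(\cdot,\cdot)$ in $H$ and duality pairing $\langle\cdot,\cdot\rangle$.
We are given a bounded coercive bilinear form $a$ on $V$, a bounded bilinear operator $B:V\times V\to V'$, and a proper, convex, lower semicontinuous functional $\varphi:V\to(-\infty,+\infty]$ with effective domain $D(\varphi)$.
We norm $V$ by $\|v\|_V:=a(v,v)^{1/2}$.
The problem is to find $u$ with $u(0)=u^0$ such that, at almost every time,
\begin{equation}\label{VI}
(u',v-u)+a(u,v-u)+\langle B(u,u),v-u\rangle+\varphi(v)-\varphi(u)\ge(f,v-u)\qquad\forall v\in V.
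\end{equation}
In the model case $B(u,v)=u\cdot\nabla v$, and $\varphi$ describes a constraint, a friction law or a yield stress.

Inequalities of this type go back to Brezis \cite{Bre72}, whose assumptions fit two-dimensional flows with $\langle B(u,v),v\rangle=0$.
This cancellation fails under leak boundary conditions of friction type, for which strong solutions were found in \cite{Kas13} when the initial leak is small.
Recently Kashiwabara \cite{Kas26} proved local strong solvability of \eqref{VI} in a setting that includes three dimensions and requires no cancellation.
His proof solves Oseen type inequalities by pseudo-monotonicity, proves their regularity by approximation, controls a semi-implicit time discretization through a nonlinear difference inequality, and passes to the limit by the Aubin--Lions theorem.

The closest earlier method is that of \^Otani \cite{Ota82} for non-monotone perturbations of subdifferential flows.
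He regards the perturbation as an unknown force in a ball of $L^2(0,\tau;H)$ and finds it by a fixed point theorem of Schauder type; see also \cite{AH20} for sublinear perturbations.
This requires compact sublevel sets and a closedness property of the perturbation, and leaves uniqueness and further regularity to separate arguments.
Under the compactness assumed in \cite{Kas26}, the existence part of Theorem \ref{thm1} below appears to be accessible in that way too.

Our aim is to prove both main theorems of \cite{Kas26}
\begin{enumerate}[label=\arabic*),leftmargin=*]
\item without approximating the convection term or passing to a weak limit in it;
\item without compact embeddings, and without the hypotheses (H1) and (H2) of \cite{Kas26};
\item from a single estimate, \eqref{key}, which serves for both existence theorems and for uniqueness.
\end{enumerate}
We keep \^Otani's choice of unknown but measure distances in $L^1(0,\tau;H)$.
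The Lipschitz constant of the fixed point map is then controlled by the norm of the solutions in $L^2(0,\tau;W)$, where $W$ plays the role of $H^2$.
The point is that lower semicontinuity of the energy at $u^0$ makes this norm uniformly small for small $\tau$.

\begin{rem}
Contracting in a weak norm on a set that is bounded in a stronger one is a standard device, familiar from Kato \cite{Kat75}.
The contraction method has also been used in place of compactness for a convection system in unbounded domains \cite{OU16}.
\end{rem}

Section \ref{sec:main} states the results and Section \ref{sec:ex} illustrates them.
The key estimate is derived in Section \ref{sec:key}, and the two theorems are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}.
Besides Banach's fixed point theorem, we rely on the textbook theory of the case $B=0$.
The appendix proves the part of it that we use.

\section{Main results}\label{sec:main}
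We define a multi-valued operator $\A$ in $H$ by writing $\xi\in\A u$ when $u\in D(\varphi)$, $\xi\in H$, and
\begin{equation}\label{defA}
a(u,v-u)+\varphi(v)-\varphi(u)\ge(\xi,v-u)\qquad\forall v\in V.
\end{equation}
In the notation of \cite{Kas26}, $\A u=(A+\partial\varphi)(u)\cap H$.
Adding two such inequalities gives
\begin{equation}\label{mono}
(\xi_1-\xi_2,u_1-u_2)\ge\|u_1-u_2\|_V^2\qquad(\xi_i\in\A u_i).
\end{equation}

Let $W$ be a separable Hilbert space continuously embedded in $V$.
We assume the following three hypotheses of \cite{Kas26}, and keep their labels.

\smallskip
\textbf{(H3)} For $u\in W$ and $v\in V$ we have $B(u,v)\in H$ and $\|B(u,v)\|_H\le C\|u\|_W\|v\|_V$.

\textbf{(H4)} There is $\gamma\in(0,1]$ such that, for $u\in V$ and $v\in W$, we have $B(u,v)\in H$ and
\[
\|B(u,v)\|_H\le C\|u\|_V\|v\|_V^{\gamma}\|v\|_W^{1-\gamma}.
\]

\textbf{(H5)} If $\xi\in\A u$, then $u\in W$ and $\|u\|_W\le\Creg(\|\xi\|_H+1)$.
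\smallskip

\begin{thm}\label{thm1}
Assume \textup{(H3)--(H5)} and let $a$ be symmetric.
For every $f\in L^2(0,T;H)$ and $u^0\in D(\varphi)$ there are $T_*\in(0,T]$ and a unique
\[
u\in H^1(0,T_*;H)\cap L^\infty(0,T_*;V)\cap L^2(0,T_*;W)
\]
that satisfies $u(0)=u^0$ and \eqref{VI} for a.e.\ $t\in(0,T_*)$.
\end{thm}

\begin{thm}\label{thm2}
Assume \textup{(H3)--(H5)}.
For every $f\in W^{1,1}(0,T;H)$ and every $u^0$ with $\A u^0\ne\emptyset$ there are $T_*\in(0,T]$ and a unique solution
\[
u\in W^{1,\infty}(0,T_*;H)\cap H^1(0,T_*;V)\cap L^\infty(0,T_*;W)
\]
of \eqref{VI} with $u(0)=u^0$.
At every $t\in[0,T_*)$ the right derivative $\frac{d^+}{dt}u(t)$ exists in $H$, and \eqref{VI} holds with this derivative in place of $u'(t)$.
\end{thm}

\begin{rem}
(i) These are Theorems 2.1 and 2.2 of \cite{Kas26}.
There it is also assumed that $W\subset V\subset H$ are compact embeddings (which implies separability), that $W$ is dense in $V$, that $\langle B(u,v),v\rangle$ obeys an interpolation bound (H1), and that $B$ has a weak continuity property (H2).

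(ii) Symmetry of $a$ is a tacit assumption in \cite{Kas26}.
It enters the proof of Proposition 5.1 there through the identity $2a(u,u-v)=\|u\|_V^2-\|v\|_V^2+\|u-v\|_V^2$.
Without it Theorem \ref{thm1} is false, even under all the other hypotheses of \cite{Kas26}; see Remark \ref{rem:sym}.
Theorem \ref{thm2} does not need it.
\end{rem}

\section{Examples}\label{sec:ex}
The applications in \cite[Section 3]{Kas26} concern obstacle and nonlinear Neumann problems, slip and leak conditions of friction type, and Bingham fluids, all in bounded domains.
Unbounded domains are now admissible as well.

For instance, let $H$, $V$, $W$ consist of the solenoidal fields in $L^2$, $H^1$, $H^2$ over $\mathbb R^3$, and put
\[
a(u,v)=\int(\nabla u:\nabla v+u\cdot v)\,dx,\qquad
\langle B(u,v),w\rangle=\int(u\cdot\nabla v)\cdot w\,dx,\qquad
\varphi(v)=\int|\nabla v|\,dx\in[0,+\infty].
\]
Sobolev's inequalities give (H3), and (H4) with $\gamma=1/2$.
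To check (H5), let $\xi\in\A u$.
Taking $v=0$ in \eqref{defA} gives $\|u\|_V\le\|\xi\|_H$.
Since $\A$ commutes with translations, \eqref{mono} shows that $D_yu:=u(\cdot+y)-u$ satisfies
\[
\|D_yu\|_V^2\le(D_y\xi,D_yu)=(\xi,D_{-y}D_yu)\le|y|\,\|\xi\|_H\|D_yu\|_V .
\]
Hence $\|u\|_W\le C\|\xi\|_H$, and both theorems apply to this Bingham type flow in the whole space.
The damping term $u\cdot v$ can be removed by Remark \ref{rem:lin}.

\section{The contraction estimate}\label{sec:key}
We write $L^p(Y)$ for $L^p(0,\tau;Y)$, where $0<\tau\le T$.
By Pettis' theorem, a measurable $H$-valued function with values in $V$ or $W$ is measurable in that space.

Put $N(v):=B(v,v)$ for $v\in W$.
Since $N(v_1)-N(v_2)=B(v_1,v_1-v_2)+B(v_1-v_2,v_2)$, hypotheses (H3) and (H4) provide $K>0$ such that
\begin{align}
\|N(v_1)-N(v_2)\|_H&\le K(\|v_1\|_W+\|v_2\|_W)\|v_1-v_2\|_V,\label{N1}\\
\|N(v)\|_H&\le K\|v\|_V^{1+\gamma}\|v\|_W^{1-\gamma}.\label{N2}
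\end{align}
For $u\in H^1(0,\tau;H)\cap L^2(W)$, inequality \eqref{VI} says that $u$ solves
\begin{equation}\label{P}
u'+\A u\ni G\quad\text{a.e.\ in }(0,\tau)
\end{equation}
with $G=f-N(u)$.

Define the energy $\Phi(v):=\frac12\|v\|_V^2+\varphi(v)$ for $v\in V$, and $\Phi:=+\infty$ on $H\setminus V$.
As $\varphi$ has a continuous affine minorant, we may add a constant to $\varphi$ and assume that $\Phi(v)\ge\frac14\|v\|_V^2$.
The sublevel sets of $\Phi$ are convex, closed and bounded in $V$, hence weakly compact, hence closed in $H$.
Thus \emph{$\Phi$ is lower semicontinuous on $H$}.

The operator $\A$ is maximal monotone in $H$, and it is the subdifferential of $\Phi$ when $a$ is symmetric.
For a prescribed force $G$ we therefore have the following classical facts, see \cite[Th\'eor\`eme 3.6 and Proposition 3.3]{Bre73} or the appendix.

\begin{prop}\label{classical}
\textup{(i)} Let $a$ be symmetric, $G\in L^2(H)$ and $u^0\in D(\varphi)$.
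Then \eqref{P} has a solution $u\in H^1(0,\tau;H)$ with $u(0)=u^0$, and
\begin{equation}\label{energy}
\int_0^t\|u'\|_H^2\,ds+2\Phi(u(t))\le2\Phi(u^0)+\|G\|_{L^2(H)}^2\qquad(0\le t\le\tau).
\end{equation}

\textup{(ii)} Let $G\in W^{1,1}(0,\tau;H)$ and $\A u^0\neq\emptyset$.
Then \eqref{P} has a Lipschitz solution $u:[0,\tau]\to H$ with $u(0)=u^0$.
It is right differentiable, and $\frac{d^+}{dt}u(t)+\A u(t)\ni G(t)$ for every $t\in[0,\tau)$.
\end{prop}

\begin{lem}\label{stab}
Let $u_1,u_2\in H^1(0,\tau;H)$ solve \eqref{P} with forces $G_1,G_2\in L^1(H)$, and let $u_1(0)=u_2(0)$. Then
\begin{equation}\label{diff}
\max\big\{\|u_1-u_2\|_{L^\infty(H)},\ \|u_1-u_2\|_{L^2(V)}\big\}\le\|G_1-G_2\|_{L^1(H)}.
\end{equation}
If moreover $\|u_i\|_{L^2(W)}\le1/(4K)$ for $i=1,2$, then
\begin{equation}\label{key}
\|N(u_1)-N(u_2)\|_{L^1(H)}\le\tfrac12\|G_1-G_2\|_{L^1(H)}.
\end{equation}
\end{lem}
\begin{proof}
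Let $w=u_1-u_2$ and $k(t)=\int_0^t\|G_1-G_2\|_H\,ds$. By \eqref{mono},
\[
\tfrac12\tfrac{d}{dt}\|w\|_H^2+\|w\|_V^2\le k'\|w\|_H.
\]
Dropping the second term gives $\|w(t)\|_H\le k(t)$.
The right-hand side is thus at most $k'k$, and integration gives $\|w\|_{L^2(V)}^2\le\frac12k(\tau)^2$.
This proves \eqref{diff}.
By \eqref{N1} and the Cauchy--Schwarz inequality, the left-hand side of \eqref{key} is at most $K(\|u_1\|_{L^2(W)}+\|u_2\|_{L^2(W)})\|w\|_{L^2(V)}$, and \eqref{key} follows.
\end{proof}

\begin{lem}[Uniqueness]\label{uniq}
Two solutions $u_1,u_2\in H^1(0,\tau;H)\cap L^2(W)$ of \eqref{VI} with the same data coincide.
\end{lem}
\begin{proof}
The forces $G_i=f-N(u_i)$ lie in $L^1(H)$ by \eqref{N1}.
Divide $(0,\tau)$ into finitely many intervals on each of which both $L^2(W)$-norms are at most $1/(4K)$.
On the first interval \eqref{key} forces $G_1=G_2$, so $u_1=u_2$ there by \eqref{diff}.
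Repeat on the following intervals.
\end{proof}

Given $f$ and $u^0$, let $u_g$ denote the solution of \eqref{P} with $G=f-g$ and initial value $u^0$, whenever Proposition \ref{classical} provides one.
It is unique by \eqref{diff}.

\begin{lem}[Existence]\label{fix}
Let $X\subset L^1(H)$ be nonempty and closed. Suppose that, for every $g\in X$, the solution $u_g$ exists and
\begin{equation}\label{crit}
\|u_g\|_{L^2(W)}\le1/(4K),\qquad N(u_g)\in X.
\end{equation}
Then $g=N(u_g)$ for some $g\in X$, and this $u_g$ solves \eqref{VI} a.e.\ in $(0,\tau)$.
\end{lem}
\begin{proof}
By \eqref{key}, the map $g\mapsto N(u_g)$ is a contraction of the complete metric space $X$.
\end{proof}

For each theorem it remains to choose $X$ and to check \eqref{crit}.

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}
We take
\[
X:=\{g\in L^2(H)\mid\|g\|_{L^2(H)}\le\tau^{\gamma/4}\},
\]
which is closed in $L^1(H)$ by Fatou's lemma.
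For $g\in X$, Proposition \ref{classical}(i) provides $u=u_g$, and
\[
\|f-g\|_{L^2(H)}\le\eta(\tau):=\|f\|_{L^2(0,\tau;H)}+\tau^{\gamma/4}.
\]
We use the energy inequality \eqref{energy} twice.
First, since $\Phi\ge\frac14\|\cdot\|_V^2$, it gives
\[
\|u\|_{L^\infty(V)}\le R,\qquad\|u'\|_{L^2(H)}\le R,\qquad\text{where }R^2:=4\Phi(u^0)+2\eta(T)^2.
\]
In particular $\|u(\tau)-u^0\|_H\le R\sqrt\tau$.
Second, \eqref{energy} at $t=\tau$ now gives
\[
\|u'\|_{L^2(H)}^2\le\eta(\tau)^2+2\Big(\Phi(u^0)-\inf_{\|v-u^0\|_H\le R\sqrt\tau}\Phi(v)\Big)=:\omega(\tau)^2 .
\]
Because $\Phi$ is lower semicontinuous at $u^0$, we have $\omega(\tau)\to0$ as $\tau\to0$.
Applying (H5) to $f-g-u'\in\A u$, we find
\[
\|u\|_{L^2(W)}\le\rho(\tau):=\Creg\big(\eta(\tau)+\omega(\tau)+\sqrt\tau\,\big)\to0\qquad(\tau\to0).
\]
Finally, by \eqref{N2} and H\"older's inequality,
\begin{equation}\label{self1}
\|N(u)\|_{L^2(H)}\le K\|u\|_{L^\infty(V)}^{1+\gamma}\|u\|_{L^2(W)}^{1-\gamma}\,\tau^{\gamma/2}\le KR^{1+\gamma}\rho(\tau)^{1-\gamma}\tau^{\gamma/2}.
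\end{equation}
Neither $R$ nor $\rho$ depends on $g$.
Choose $\tau=T_*$ so small that $\rho(\tau)\le1/(4K)$ and the right-hand side of \eqref{self1} is at most $\tau^{\gamma/4}$.
Then \eqref{crit} holds.
Lemma \ref{fix} yields a solution, which lies in the required class by the bounds above and is unique by Lemma \ref{uniq}.
\qed

\medskip
The next two remarks are not part of the proof.

\begin{rem}
The existence time obtained in \cite{Kas26} depends on the data only through bounds for $\Phi(u^0)$ and $\|f\|_{L^2(0,T;H)}$.
This can be recovered by continuation.
Let $[0,T_m)$ be the maximal interval of existence.
As long as $\|N(u)\|_{L^2(0,t;H)}\le1$, \eqref{energy} and (H5) bound $\Phi(u(t))$ and the three norms of Theorem \ref{thm1} on $(0,t)$ by a constant $R_1$, which depends only on those bounds, $T$ and $\Creg$.
Then \eqref{self1} gives $\|N(u)\|_{L^2(0,t;H)}\le KR_1^2t^{\gamma/2}$.
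By continuity in $t$, the estimates persist for $t<\min\{T_m,T_1\}$, where $T_1:=(2KR_1^2)^{-2/\gamma}$.
If $T_m\le T_1$, then $u$ extends to $[0,T_m]$ with $u(T_m)\in D(\varphi)$, and it can be restarted unless $T_m=T$.
So one may take $T_*=\min\{T,T_1\}$.
\end{rem}

\begin{rem}\label{rem:sym}
Symmetry is needed even if $B=0$, $\varphi=0$, $f=0$ and $W=D(\A)$ with the graph norm.
By McIntosh's example \cite{McI72}, there are a non-symmetric form $a$ and $u^0\in V$ whose weak solution is not in $H^1(0,1;H)$; see \cite[Section 4]{ADF17}.
Compactness does not help.
Indeed, the Galerkin solutions $u_n$ on suitable finite-dimensional subspaces $V_n\ni u^0$ must satisfy $\|u_n'\|_{L^2(0,1;H)}\ge n$.
The form $\bigoplus_n n\,a|_{V_n}$ on the $H$-orthogonal sum of the $V_n$ has a compactly embedded domain, which contains $(n^{-3/2}u^0)_n$.
The corresponding solution $(n^{-3/2}u_n(nt))_n$ has a derivative of infinite $L^2$-norm on every interval $(0,T_*)$.
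\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}
Fix $\xi\in\A u^0$, and note that $u^0\in W$ by (H5). This time we take
\[
X:=\{g\in H^1(0,\tau;H)\mid g(0)=N(u^0),\ \|g'\|_{L^2(H)}\le\tau^{-1/2}\}.
\]
This set is nonempty and weakly compact in $H^1(0,\tau;H)$, hence closed in $L^1(H)$.
For $g\in X$ put $G=f-g$, and let $u=u_g$ be given by Proposition \ref{classical}(ii).

Extend $u$ by $u^0$ and $G$ by $\xi$ to negative times, so that $u'+\A u\ni G$ continues to hold.
Since $\|g'\|_{L^1(H)}\le1$, the extended $G$ has total variation at most
\[
L:=\|f(0)-N(u^0)-\xi\|_H+\|f'\|_{L^1(0,T;H)}+1.
\]
Thus $\|G(t)\|_H\le\|\xi\|_H+L$, and $\|G-G(\cdot-h)\|_{L^1(H)}\le Lh$ for $h>0$.
Apply \eqref{diff} to $u$ and $u(\cdot-h)$, which agree at $t=0$, and divide by $h$. This gives
\[
\|u'\|_{L^\infty(H)}\le L,\qquad\|u'\|_{L^2(V)}\le L.
\]
By (H5) applied to $G(t)-\frac{d^+}{dt}u(t)\in\A u(t)$, we get
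\[
\|u(t)\|_W\le R:=\Creg(\|\xi\|_H+2L+1)\qquad\text{for every }t\in[0,\tau).
\]
Now \eqref{N1} shows that $\|N(u(t))-N(u(s))\|_H\le2KR\int_s^t\|u'\|_V\,dr$ for $0\le s\le t<\tau$.
So $N(u)$ is continuous on $[0,\tau)$, equals $N(u^0)$ at $t=0$, and belongs to $H^1(0,\tau;H)$ with
\begin{equation}\label{self2}
\|N(u)'\|_{L^2(H)}\le2KRL.
\end{equation}

Choose $\tau=T_*:=\min\{T,(4KRL)^{-2}\}$.
Then $2KRL\le\tau^{-1/2}$ and $\|u\|_{L^2(W)}\le R\sqrt\tau\le1/(4K)$, so \eqref{crit} holds.
Lemma \ref{fix} yields a solution $u=u_g$ in the required class, and it is unique by Lemma \ref{uniq}.
Both sides of $g=N(u)$ are continuous, so they agree everywhere in $[0,T_*)$.
The last assertion of the theorem is therefore that of Proposition \ref{classical}(ii).
\qed

\begin{rem}\label{rem:lin}
Both theorems remain true if a bounded linear map $\Lambda:V\to H$ is added to $N$.
This adds $\|\Lambda\|\sqrt\tau$ to the constant in \eqref{key}, $\|\Lambda\|R\sqrt\tau$ to the bound \eqref{self1}, and $\|\Lambda\|L$ to the bound \eqref{self2}.
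All three are harmless for small $\tau$.
In particular, the prescribed convection $B(b,u)$ with $b\in W$ of \cite[Remark 2.3(i)]{Kas26} is covered.
\end{rem}

\appendix
\section{The classical case $B=0$}
For completeness we prove Proposition \ref{classical}.
The arguments are standard.
In particular, Step 4 is that of \cite[Proposition 3.3]{Bre73}, which is also reproduced in the appendix of \cite{Kas26}.

We use the basic theorem on elliptic variational inequalities \cite[Theorem I.4.1]{Glo08}: for any bounded coercive bilinear form in place of $a$, symmetric or not, and any $\xi\in H$, inequality \eqref{defA} has a unique solution.
Applied to $a+\lambda(\cdot,\cdot)$, it shows that $\lambda I+\A$ is onto $H$ for $\lambda>0$.

\begin{proof}[Proof of Proposition \ref{classical}]
\emph{Step 1: bounds.}
Divide $(0,\tau)$ into intervals of equal length $h$, and let $G^n$ be the mean of $G$ on the $n$th one.
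Define $u^n$ recursively by $G^n-d^n\in\A u^n$, where $d^n:=(u^n-u^{n-1})/h$.
In case (i), testing with $v=u^{n-1}$ and using symmetry gives
\begin{equation}\label{disc}
\Phi(u^n)-\Phi(u^{n-1})\le h(G^n-d^n,d^n)\le\tfrac h2\big(\|G^n\|_H^2-\|d^n\|_H^2\big).
\end{equation}
In case (ii), put $d^0=0$ and pick $G^0\in\A u^0$.
Then \eqref{mono} gives $\|d^n\|_H\le\|d^{n-1}\|_H+\|G^n-G^{n-1}\|_H$, whence
\begin{equation}\label{lip}
\|d^n\|_H\le\|G(0)-G^0\|_H+\|G'\|_{L^1(H)}.
\end{equation}

\emph{Step 2: convergence.}
Let $u_h$ be the piecewise linear interpolant of $(u^n)$, and let $\bar u_h$, $G_h$ equal $u^n$, $G^n$ on the $n$th interval.
Then $G_h\to G$ in $L^2(H)$.
By Step 1, $u_h'$ and $\xi_h:=G_h-u_h'\in\A\bar u_h$ are bounded in $L^2(H)$.
Hence $u_h-\bar u_h$ is $O(h)$ in $L^2(H)$ and $O(\sqrt h)$ uniformly.
For two step sizes $h$ and $k$, \eqref{mono} yields
\[
\tfrac12\tfrac{d}{dt}\|u_h-u_k\|_H^2\le\|G_h-G_k\|_H\|u_h-u_k\|_H+\|\xi_h-\xi_k\|_H\big(\|u_h-\bar u_h\|_H+\|u_k-\bar u_k\|_H\big).
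\]
The integral of the right-hand side tends to $0$ as $h,k\to0$.
So $u_h$ and $\bar u_h$ converge uniformly in $H$ to some $u$ with $u(0)=u^0$, and $u_h'\rightharpoonup u'$ in $L^2(H)$.
In case (i), summing \eqref{disc} and using lower semicontinuity gives \eqref{energy}.
In case (ii), $u$ is Lipschitz by \eqref{lip}.

\emph{Step 3: the inclusion.}
For $v\in D(\varphi)$ let $\Psi_v(z):=a(z,z-v)+\varphi(z)-\varphi(v)$ on $V$, and $\Psi_v:=+\infty$ on $H\setminus V$.
Like $\Phi$, this function is bounded below and lower semicontinuous on $H$.
Moreover, $\xi\in\A z$ means that $\Psi_v(z)\le(\xi,z-v)$ for all $v\in D(\varphi)$.
Applying this to $\xi_h\in\A\bar u_h$ and using Fatou's lemma, we obtain
\[
\frac1\epsilon\int_t^{t+\epsilon}\Psi_v(u(s))\,ds\le\frac1\epsilon\int_t^{t+\epsilon}(G(s)-u'(s),u(s)-v)\,ds.
\]
Replacing $u(s)-v$ by $u(t)-v$ changes the right-hand side by at most $\|G-u'\|_{L^2(t,t+\epsilon;H)}\|u'\|_{L^2(t,t+\epsilon;H)}$, which tends to $0$ with $\epsilon$.
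Hence, if $t$ is a right Lebesgue point of $G$, every weak limit point $d$ of $d_\epsilon:=(u(t+\epsilon)-u(t))/\epsilon$ as $\epsilon\downarrow0$ satisfies $G(t)-d\in\A u(t)$.
This proves \eqref{P}.

\emph{Step 4: the right derivative in case \textup{(ii)}.}
Fix $t\in[0,\tau)$.
The quotients $d_\epsilon$ are bounded, and by Step 3 their weak limit points lie in the closed convex set $S:=G(t)-\A u(t)$.
Let $e$ be the element of least norm in $S$.
The constant function $u(t)$ solves \eqref{P} with force $G(t)-e$.
So \eqref{diff}, whose proof used only \eqref{mono}, gives
\[
\|d_\epsilon\|_H\le\frac1\epsilon\int_t^{t+\epsilon}\|G(s)-G(t)+e\|_H\,ds\to\|e\|_H.
\]
Thus $e$ is the only weak limit point, and $d_\epsilon\to e$ strongly.
\end{proof}

\end{document}
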